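\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Calibration and Persuasion for Arbitrary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An informed expert sends forecasts to a decision-maker, who follows them whenever her record passes a calibration test. Jain and Perchet found the expert's optimal payoff for stationary ergodic processes with finitely many conditional probabilities, and left the general case open. We find the optimal payoff and an optimal calibrated strategy for every process. The payoff is a time average of static persuasion values, whose priors are the local distributions of truthful forecasts. The result only requires that failing the test be the expert's worst outcome. With finitely many conditional probabilities, we also show that the error margins of the test set the length of the window over which the expert can pool information. In the setting of Jain and Perchet, vanishing margins $\epsilon_t$ deliver the persuasion value for all games and processes if and only if $\sqrt t\,\epsilon_t\to\infty$ in density.
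\end{abstract}

\maketitle

\section{Introduction}

An analyst who is paid on commission has a reason to shade her forecasts. Her client can protect himself by checking calibration: among the days on which she announced a given probability, the event should have occurred about that often. The check leaves her some freedom. She may give the same forecast on a promising day and on an unpromising one, provided that the two kinds of days occur in the right proportions. What is this freedom worth when the environment changes over time and the proportions never settle?

\citet{JP} answer the question when they do settle. In their game, a sender knows the law $\mu$ of a sequence of states. A receiver best responds to her forecast if her past calibration error is within a margin. Otherwise she pays a cost $c$. Their main theorem says that her optimal payoff is $\Per(C_\mu)$, the value of a static persuasion problem whose prior $C_\mu$ is the long-run distribution of the conditional probabilities of the next state. The theorem has three sets of hypotheses. The process is stationary and ergodic, with finitely many conditionals. The margins vanish slowly, at a speed adapted to $\mu$. The cost exceeds $(1+\sqrt2)L$, where $L$ bounds the norm of the sender's payoffs. They leave open the problem of finding the optimal calibrated strategy for an arbitrary process.

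Our main result (Theorem~\ref{thm:main}) solves this problem. We put no restriction on the process or on its conditionals. A sender who is calibrated at two distant dates is also calibrated on the stretch between them. She therefore cannot offset this year's conditionals against those of the distant past, and the relevant prior is the \emph{local} distribution of conditionals. Her optimal payoff is
\[
V(\mu)=\inf\ \E\int_0^1\Per(Y_s)\,ds,
\]
where $Y_s$ is the local distribution at a fraction $s$ of a long horizon and the infimum is over limits along sequences of horizons. One pure strategy attains this payoff, without having to predict the local distribution. For a stationary ergodic process, $V(\mu)=\Per(C_\mu)$.

In Theorem~\ref{thm:main}, as in \citet{JP}, the margins are adapted to the process. This cannot be avoided in general, even for stationary ergodic processes (Proposition~\ref{prop:infinite}). With finitely many conditionals, however, we can treat margins that are prescribed in advance. The sender can then pool over windows of about $t\epsilon_t$ periods, and over no longer ones (Theorem~\ref{thm:window}). For any such process, this gives her exact payoff under the margins $t^{\beta-1}$ for all but countably many $\beta\in(1/2,1)$. For the processes of \citet{JP}, we replace their assumption on the margins by a necessary and sufficient condition that does not involve the process (Theorem~\ref{thm:sharp}).

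These results hold as soon as $-c$ is no larger than the sender's lowest stage payoff, and in particular whenever $c\ge L$. There is a game in which this is the exact threshold (Proposition~\ref{prop:cost}).

Section~\ref{sec:model} describes the game and Section~\ref{sec:main} states the main results. Section~\ref{sec:cost} concerns low punishment costs. Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:conc} concludes. Complete proofs are in Appendix~\ref{sec:proofs}.

\section{Dynamic forecasting game}\label{sec:model}

We use the model of \citet{JP}. The sets $\Omega$ of states and $A$ of actions are finite. Write $\Delta=\Delta(\Omega)$, with the Euclidean norm. The states $(\omega_t)_{t\ge1}$ have an arbitrary law $\mu$, which the sender knows. The \emph{conditional} in period $t$ is
\[
p_t=\mu(\omega_t=\cdot\mid\omega_1,\dots,\omega_{t-1})\in\Delta.
\]
A strategy $\sigma$ selects a forecast $f_t\in\Delta$, possibly at random, as a function of past forecasts and states. Given this history and $f_t$, the state $\omega_t$ has law $p_t$.

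The payoffs $u_S(\omega,a)$ and $u_R(\omega,a)$ of the sender and the receiver are extended linearly to beliefs. Fix $L>0$ with $\|u_S(\cdot,a)\|\le L$ for all $a$. Let $\hat a(f)$ be the receiver's best response to $f$, with ties resolved in the sender's favor. The indirect utility $\hat u(f)=u_S(f,\hat a(f))$ is then upper semicontinuous.

\medskip
\textbf{Calibration test.} The cumulative calibration error is
\[
K_T=\sum_{f}\Big\|\sum_{t\le T:\,f_t=f}(\delta_{\omega_t}-f)\Big\|,\qquad K_0=0.
\]
A strategy is \emph{calibrated} if $K_T/T\to0$ almost surely. Throughout, \emph{error margins} are positive numbers $\epsilon_t\to0$. We write $B_T=\max_{t\le T}t\epsilon_t$, so that $B_T=o(T)$.

The sender passes in period $1$, and she passes in period $t\ge2$ if $K_{t-1}\le(t-1)\epsilon_{t-1}$. Her stage payoff is $r_t=u_S(\omega_t,\hat a(f_t))$ if she passes and $r_t=-c$ if she fails. Her objective is
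\[
\gamma(\sigma)=\liminf_{T\to\infty}\gamma_T(\sigma),\qquad
\gamma_T(\sigma)=\E\Big[\frac1T\sum_{t\le T}r_t\Big].
\]
If $\phi_T$ is the expected fraction of failures up to $T$, grouping periods by forecast gives
\begin{equation}\label{eq:face}
\gamma_T(\sigma)\ge\E\Big[\frac1T\sum_{t\le T}\hat u(f_t)\Big]-\frac{L\,\E K_T}{T}-(L+|c|)\phi_T.
\end{equation}
Except in Section~\ref{sec:cost}, we assume that failing is the sender's worst outcome.

\begin{assumption}\label{ass:cost}
The punishment cost satisfies $c\ge-\min_{\omega,a}u_S(\omega,a)$.
\end{assumption}

For an analyst with nonnegative commissions, it is enough that she lose the commission. We use two games with $\Omega=\{0,1\}$ as illustrations. In both, a belief is identified with the probability of state $1$.

\begin{example}[Threshold game]\label{ex:threshold}
Let $A=\{0,1\}$, $u_R(\omega,a)=\one_{\{a=\omega\}}$ and $u_S(\omega,a)=a$. Then $\hat u(f)=\one_{\{f\ge1/2\}}$, and Assumption~\ref{ass:cost} reads $c\ge0$.
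\end{example}

\begin{example}[Interval game]\label{ex:interval}
The receiver has three actions, worth $1/4-f$, $0$ and $f-1/2$ to him at belief $f$. The middle action gives the sender $3$ in state $1$ and $-1$ in state $0$. The other two give her $0$. Then $\hat u(f)=(4f-1)\one_{\{1/4\le f\le1/2\}}$, and Assumption~\ref{ass:cost} reads $c\ge1$. The concave envelope of $\hat u$ is $2\min\{f,1-f\}$.
\end{example}

\section{Main results}\label{sec:main}

\subsection{Persuasion problem}

Let $P\in\Delta(\Delta)$. Denote by $\mathcal M(P)$ the set of laws of $\E[p\mid\text{signal}]$, where $p$ has law $P$ and the signal is arbitrary. These are the mean-preserving contractions of $P$. By \citet{Strassen}, they are the laws $Q$ such that $\int g\,dQ\le\int g\,dP$ for every continuous convex $g$. Hence $\mathcal M(P)$ is weakly compact. The \emph{persuasion value} is
\[
\Per(P)=\max_{Q\in\mathcal M(P)}\int\hat u\,dQ.
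\]
This function may be discontinuous, so we also use the approximations
\[
\hat u_n(x)=\max_{f\in\Delta}\{\hat u(f)-n\|x-f\|\},\qquad
\Per_n(P)=\max_{Q\in\mathcal M(P)}\int\hat u_n\,dQ.
\]
They let the sender misreport a posterior mean at a price of $n$ per unit of distance. The functions $\hat u_n$ are $n$-Lipschitz, take values in $[-L,L]$, and decrease to $\hat u$. We set $\Per_\infty=\Per$. Let $d$ be the $1$-Wasserstein distance on $\Delta(\Delta)$, which metrizes weak convergence.

\begin{lemma}\label{lem:static}
Each $\Per_n$, $n\le\infty$, is concave. For finite $n$ it is $n$-Lipschitz for $d$, and $\Per_n\downarrow\Per$ pointwise. If $D\subset\Delta$ is finite, then $\Per$ is continuous on $\Delta(D)$, and for $P\in\Delta(D)$ it equals the maximum of $\sum_{p,a}y(p,a)u_S(p,a)$ subject to
\begin{equation}\label{eq:LP}
y\ge0,\qquad\sum_ay(p,a)=P(p),\qquad\sum_py(p,a)\big(u_R(p,a)-u_R(p,b)\big)\ge0
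\end{equation}
for all $p\in D$ and $a,b\in A$.
\end{lemma}

For an interval $I$ of periods, let $C_I=|I|^{-1}\sum_{t\in I}\delta_{p_t}$. Divide $\{1,\dots,T\}$ into consecutive blocks $I$ of length $w$, the last possibly shorter, and set
\[
\Pi^n_T(w)=\frac1T\sum_I|I|\,\Per_n(C_I),\qquad\Pi_T(w)=\Pi_T^\infty(w).
\]
Thus $\Pi_T(w)$ is the payoff from solving, with hindsight, a separate persuasion problem in each block.

\subsection{Arbitrary processes}

To describe local distributions, we record each conditional together with its date. Let $Y^T$ be the law of $(s,p_{\lceil sT\rceil})$ when $s$ is uniform on $(0,1]$ and the realized conditionals are held fixed. It is a random element of the set $\mathcal Y$ of probability measures on $[0,1]\times\Delta$ with uniform first marginal. This set is compact and metrizable in the weak topology. Each $Y\in\mathcal Y$ can be written as $ds\,Y_s(dp)$ with $Y_s\in\Delta(\Delta)$.

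\begin{definition}
A \emph{limit profile} of $\mu$ is a limit in distribution of $(Y^T)$ along a sequence of horizons tending to infinity. The \emph{local persuasion value} is
\[
V(\mu)=\inf\Big\{\E\int_0^1\Per(Y_s)\,ds:\ Y\text{ is a limit profile of }\mu\Big\}.
\]
\end{definition}

By compactness, every process has a limit profile. The infimum reflects the $\liminf$ in the sender's objective. The value can also be computed from blocks.

\begin{lemma}\label{lem:blocks}
The numbers $V_n=\liminf_T\E\,\Pi^n_T(\lceil T/2^n\rceil)$ decrease to $V(\mu)$.
\end{lemma}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\mu$ be any stochastic process.
\begin{enumerate}
\item[(i)] For all error margins and every strategy $\sigma$, we have $\gamma(\sigma)\le V(\mu)$.
\item[(ii)] There are a pure calibrated strategy $\sigma^\star$ and a sequence $\epsilon_t^\star\to0$ with the following property. Under any error margins with $\epsilon_t\ge\epsilon_t^\star$ for large $t$, the strategy $\sigma^\star$ almost surely fails only finitely often, and $\gamma(\sigma^\star)=V(\mu)$.
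\item[(iii)] If instead the receiver follows every forecast and the sender must use a calibrated strategy, her maximum payoff is $V(\mu)$, and $\sigma^\star$ attains it.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
Consider a block whose length is a fixed fraction of $T$. Between the first and the last passing period of the block, the forecasts have a calibration error of at most $2B_T$. Outside this stretch the sender fails, and truthful forecasts followed by the receiver would pay her at least as much. Her payoff on the block is therefore at most that of a nearly feasible signaling policy for the block's own distribution of conditionals. Lemma~\ref{lem:blocks} then gives the upper bound.

To attain the bound, the sender keeps a finite list of \emph{pools}. A pool specifies the proportions in which several conditionals are to be merged into one forecast. She assigns the current conditional to the pool with the highest payoff, net of a charge proportional to the surplus of that conditional in the pool. Surpluses stay bounded because she can always leave a conditional unpooled at no charge. The charges move slowly, so within a short block they act as fixed Lagrange multipliers. By weak duality, she earns nearly the sum of the blocks' persuasion values. She refines the list of pools slowly over time.
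\end{proof}

When frequencies converge, the local distributions all coincide.

\begin{corollary}\label{cor:stationary}
If $C_{\{1,\dots,T\}}$ converges in probability to a possibly random limit $C_\mu$, then $V(\mu)=\E\Per(C_\mu)$. This holds for every stationary process. If the process is stationary and ergodic, then $C_\mu$ is deterministic and $V(\mu)=\Per(C_\mu)$.
\end{corollary}

The last case gives the formula of \citet[Theorem 1]{JP}, without finiteness of the set of conditionals and with a lower cost. In general, one cannot replace $V(\mu)$ by the persuasion value of the overall empirical distribution.

\begin{example}
In the interval game, let $\omega_t=1$ if $\lfloor\log_2t\rfloor$ is even and $\omega_t=0$ otherwise. The frequency of state $1$ oscillates asymptotically between $1/3$ and $2/3$, so $\liminf_T\Per(C_{\{1,\dots,T\}})=2/3$. But for each $s>0$, the state switches only a bounded number of times between $sT$ and $T$. In every limit profile, almost every $Y_s$ is thus a point mass at $0$ or at $1$. Hence $V(\mu)=0$.
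\end{example}

\subsection{Prescribed error margins}

A receiver who knows nothing about $\mu$ cannot adapt his margins to it. We now fix the margins first. Some restriction on the process is then needed to obtain $V(\mu)$, and stationarity and ergodicity are not enough.

\begin{proposition}\label{prop:infinite}
Consider the threshold game. For any error margins, there is a stationary ergodic process with $\Per(C_\mu)>0$ such that $\gamma(\sigma)\le0$ for every strategy $\sigma$.
\end{proposition}

For the rest of this section we assume, as do \citet{JP}, that the conditionals lie in a finite set $D$. Call the margins \emph{regular} if $\epsilon_t$ is nonincreasing and $\sqrt t\,\epsilon_t$ is nondecreasing and unbounded. The next result does not assume stationarity.

\begin{theorem}\label{thm:window}
Fix a finite set $D$ and regular margins. There is a pure strategy $\sigma^\circ$, which uses $\mu$ only through the realized conditionals, such that the following hold for every process with conditionals in $D$ and all integers $1\le w_T\le T$.
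\begin{enumerate}
\item[(i)] If $w_T/(T\epsilon_T)\to0$, then $\gamma_T(\sigma^\circ)\ge\E\,\Pi_T(w_T)-o(1)$.
\item[(ii)] If $w_T/(T\epsilon_T)\to\infty$, then $\sup_\sigma\gamma_T(\sigma)\le\E\,\Pi_T(w_T)+o(1)$.
\end{enumerate}
Consequently, the function $W(\beta)=\liminf_T\E\,\Pi_T(\lceil T^\beta\rceil)$ is nondecreasing on $(1/2,1)$. At each of its continuity points, and so for all but countably many $\beta$, the sender's maximum payoff under the margins $\epsilon_t=t^{\beta-1}$ equals $W(\beta)$.
\end{theorem}

\begin{example}
In the interval game, let the state alternate between runs of zeros and runs of ones, the $k$th run having length $k^2$. Up to period $T$ there are $O(T^{1/3})$ switches, so $W(\beta)=0$ for $\beta<2/3$. On any subinterval of $\{1,\dots,T\}$, the numbers of zeros and ones differ by $O(T^{2/3})$, so $W(\beta)=1$ for $\beta>2/3$. The sender thus earns $1$ under the margins $t^{-1/4}$ and $0$ under the margins $t^{-2/5}$.
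\end{example}

For a stationary process, all long windows have nearly the same expected value. This lets us identify exactly which margins give the persuasion value, with no regularity condition.

\begin{theorem}\label{thm:sharp}
For any error margins, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\kappa>0$, the set $\{t:\sqrt t\,\epsilon_t\le\kappa\}$ has density zero.
\item[(b)] In every game satisfying Assumption~\ref{ass:cost}, and for every stationary ergodic process with finitely many conditionals, the sender's maximum payoff is $\Per(C_\mu)$.
\end{enumerate}
Under \textup{(a)}, one pure rule, which depends only on $D$ and the stage payoffs and takes the realized conditionals as input, attains the maximum payoff $\E\Per(C_\mu)$ for every stationary process with conditionals in $D$.
\end{theorem}

The strategy of \citet{JP} applies the same signaling policy in every period. Its calibration error inherits the speed of convergence in the ergodic theorem, and the margins they construct depend on that speed. Our strategy corrects imbalances as they arise. Its expected error is $O(\sqrt T)$ however slowly frequencies converge.

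\section{Forecasting under low punishment costs}\label{sec:cost}

One might expect it to be enough that failing be worse than $\hat u(f)$ at every belief $f$. In the interval game this would mean $c>0$. However, a sender who stays at the edge of the test can time her failures to coincide with unfavorable states.

\begin{proposition}\label{prop:cost}
Consider the interval game. Let the state alternate in every period, starting from a uniform initial state. This process is stationary and ergodic, and $\Per(C_\mu)=1$. Under any error margins such that $t\epsilon_t$ is nondecreasing and unbounded, the sender can obtain $(3-c)/2$. This exceeds $\Per(C_\mu)$ whenever Assumption~\ref{ass:cost} fails.
\end{proposition}

Such margins can vanish arbitrarily slowly. The bound in Assumption~\ref{ass:cost} therefore cannot be lowered in general, although a lower cost may suffice in a particular game.

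\section{Related Literature}\label{sec:lit}

\textbf{Calibration and persuasion:} The closest work is \citet{JP}. The model, the link with Bayesian persuasion \citep{KG} and the question about arbitrary processes are theirs. For general processes, they characterize calibration with finitely many forecasts in terms of joint frequencies, but do not optimize the sender's payoff. \citet{GS} study a static sender who pays a cost for miscalibration, and our approximation $\Per_n$ uses a cost of this kind. \citet{FT} solve a static problem with a budget for calibration error, and \citet{TZFW} study persuasion under decision calibration. In these three papers the underlying distribution is fixed.

\medskip
\textbf{Sequential calibration:} Following \citet{FV}, a large literature asks how small the calibration error can be made. \citet{LLR} do so in non-stationary environments. Our sender instead maximizes her own payoff subject to the test. The $\sqrt T$ lower bound for a fair coin, which underlies the necessity part of Theorem~\ref{thm:sharp}, is folklore (see \citealp{QV}).

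\medskip
\textbf{Online optimization with long-run constraints:} \citet{MTY} show that the best constrained decision in hindsight is generally unattainable. Benchmarks based on windows appear in \citet{Neely}, \citet{Liak} and \citet{BLMSX}. Our assignment rule is an instance of the drift-plus-penalty method, and its comparison with blocks in Lemma~\ref{lem:balance} adapts the lookahead analysis of \citet{Neely}. Signed virtual queues are used for dynamic matching by \citet{NS}. In our problem the window benchmark is also an upper bound on every strategy, because the test is applied in every period. This converse is what leads to an exact value.

\section{Conclusion}\label{sec:conc}

Calibrated forecasting reduces to static persuasion for every process, once the prior is taken to be the local distribution of conditionals. With finitely many conditionals, the receiver's margins determine how local that distribution is. Above the $t^{-1/2}$ scale, tightening them does not change the sender's payoff in a stationary environment, but it can remove all her gains in a changing one.

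We have not determined the payoff when Assumption~\ref{ass:cost} fails, at the exceptional exponents in Theorem~\ref{thm:window}, or under prescribed margins with infinitely many conditionals.

\appendix

\section{Omitted Results and Proofs}\label{sec:proofs}

We use one martingale estimate repeatedly. Suppose that $\chi_t\in\{0,1\}$ is determined before $\omega_t$ is drawn. The vectors $\chi_t(\delta_{\omega_t}-p_t)$ are martingale differences with second moment at most $1$. By Doob's $L^2$ inequality, for every deterministic interval $I$,
\begin{equation}\label{eq:doob}
\E\max_{\tau\in I}\Big\|\sum_{t\in I,\,t\le\tau}\chi_t(\delta_{\omega_t}-p_t)\Big\|\le2\sqrt{|I|}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:static}}

When the prior is a mixture, the sender can reveal the component and then use an optimal signal for it. This proves concavity.

Take a signal for $p\sim P$. On the same probability space, construct $p'\sim P'$ with $\E\|p-p'\|=d(P,P')$. By Jensen's inequality, the posterior means of $p$ and $p'$ given the signal are at expected distance at most $d(P,P')$. Hence $\Per_n$ is $n$-Lipschitz.

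Clearly $\Per_n$ is nonincreasing in $n$ and at least $\Per$. Let $Q_n$ attain $\Per_n(P)$ and let $Q\in\mathcal M(P)$ be a limit point of $(Q_n)$. For $n\ge k$ we have $\Per_n(P)\le\int\hat u_k\,dQ_n$, so $\lim_n\Per_n(P)\le\int\hat u_k\,dQ$. Letting $k\to\infty$ gives $\lim_n\Per_n(P)\le\int\hat u\,dQ\le\Per(P)$. In particular, $\Per$ is upper semicontinuous.

Now let $P\in\Delta(D)$ and $\theta\in(0,1)$. Every $P'\in\Delta(D)$ close enough to $P$ can be written as $(1-\theta)P+\theta P''$ with $P''\in\Delta(D)$. Concavity gives $\Per(P')\ge\Per(P)-2L\theta$. Thus $\Per$ is continuous on $\Delta(D)$.

Finally, for any signal, the joint law $y$ of $p$ and the induced action satisfies \eqref{eq:LP} and gives the same payoff. Conversely, if $y$ satisfies \eqref{eq:LP}, use the action $a$ as the signal. It is a best response to its posterior mean $x_a$, so $\hat u(x_a)\ge u_S(x_a,a)$. \qed

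\subsection{Proof of Lemma~\ref{lem:blocks}}

For $Y\in\mathcal Y$, let $Y^{k,i}$ be the average of $Y_s$ over $s\in((i-1)2^{-k},i2^{-k}]$. Set
\[
\Psi_{n,k}(Y)=2^{-k}\sum_{i=1}^{2^k}\Per_n(Y^{k,i}).
\]
The first marginal of $Y$ has no atoms, so $Y\mapsto Y^{k,i}$ is continuous. Hence $\Psi_{n,k}$ is continuous. It is nonincreasing in $n$, and by concavity it is nonincreasing in $k$.

Apply the Lebesgue differentiation theorem to a countable dense family of continuous functions on $\Delta$. For almost every $s$, the average over the dyadic interval containing $s$ converges weakly to $Y_s$. Therefore $\Psi_{n,k}(Y)\to\int_0^1\Per_n(Y_s)\,ds$ as $k\to\infty$. By Lemma~\ref{lem:static} and monotonicity in both indices,
\[
\Psi_{n,n}(Y)\downarrow\int_0^1\Per(Y_s)\,ds.
\]
This also shows that the right-hand side is measurable in $Y$.

Fix $n$. For large $T$ there are $2^n$ blocks of nominal length $\lceil T/2^n\rceil$, and the $i$th ends within $2^n$ of $iT/2^n$. Since $\Per_n$ is bounded and Lipschitz, $\Pi_T^n(\lceil T/2^n\rceil)-\Psi_{n,n}(Y^T)\to0$ uniformly over paths. The set of laws on $\mathcal Y$ is compact, so
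\[
V_n=\min\{\E\,\Psi_{n,n}(Y):Y\text{ is a limit profile}\}.
\]
Take the infimum over $n$, exchange the two infima, and use monotone convergence. \qed

\subsection{Lemma~\ref{lem:upper}}

\begin{lemma}\label{lem:upper}
Let $n$ be finite, or let $n=\infty$ and suppose that the conditionals lie in a finite set $D$. There is a constant $H$, depending only on the stage payoffs and on $n$ or $D$ respectively, such that for every strategy $\sigma$ and all $1\le w\le T$,
\[
\gamma_T(\sigma)\le\E\,\Pi_T^n(w)+H\Big(\frac{B_T}{w}+\frac1{\sqrt w}\Big).
\]
If the receiver follows every forecast, the same bound holds with $\E\max_{t\le T}K_t$ in place of $B_T$.
\end{lemma}

\begin{proof}
Fix a block $I$ and let
\[
M_I=\sum_{a\in A}\max_{\tau\in I}\Big\|\sum_{t\in I,\,t\le\tau}\one_{\{\hat a(f_t)=a\}}(\delta_{\omega_t}-p_t)\Big\|.
\]
By \eqref{eq:doob}, $\E M_I\le2|A|\sqrt w$. We now argue along a fixed path.

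Let $t_1$ and $t_2$ be the first and last passing periods in $I$, and put $J=\{t_1,\dots,t_2-1\}$. If there is no passing period, put $J=\emptyset$. Define $g_t=f_t$ on $J$ and $g_t=p_t$ on $I\setminus J$, and let $a'_t=\hat a(g_t)$. When $J$ is nonempty,
\[
\sum_f\Big\|\sum_{t\in J:\,f_t=f}(\delta_{\omega_t}-f)\Big\|\le K_{t_1-1}+K_{t_2-1}\le2B_T.
\]
Merge the forecasts that induce the same action, and replace $\delta_{\omega_t}$ by $p_t$. This gives
\begin{equation}\label{eq:xi}
\xi:=\sum_{a}\Big\|\sum_{t\in I:\,a'_t=a}(p_t-g_t)\Big\|\le2B_T+2M_I.
\end{equation}
By Assumption~\ref{ass:cost}, $r_t\le u_S(\omega_t,a'_t)$ for $t\in J$, whether or not the sender passes. Every period of $I\setminus J$ other than $t_2$ is a failure, and there $r_t=-c\le u_S(p_t,a'_t)$. Hence
\begin{equation}\label{eq:pay}
\sum_{t\in I}r_t\le\sum_{t\in I}u_S(p_t,a'_t)+2LM_I+2L.
\end{equation}

Suppose that $n$ is finite. For each action $a$ that occurs, let $\bar p_a$ and $\bar g_a$ be the averages of $p_t$ and $g_t$ over $\{t\in I:a'_t=a\}$. The set of beliefs at which $a$ is a best response is convex, so it contains $\bar g_a$. Therefore
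\[
u_S(\bar p_a,a)\le\hat u(\bar g_a)+L\|\bar p_a-\bar g_a\|\le\hat u_n(\bar p_a)+(n+L)\|\bar p_a-\bar g_a\|.
\]
The points $\bar p_a$, weighted by their frequencies, form an element of $\mathcal M(C_I)$. With $H'=n+L$, we obtain
\begin{equation}\label{eq:block}
\sum_{t\in I}u_S(p_t,a'_t)\le|I|\Per_n(C_I)+H'\xi.
\end{equation}

Suppose next that $n=\infty$ and $D$ is finite. We use the bound of \citet{Hoffman}: for each matrix $G$ there is a constant $h$ such that, whenever $\{y':Gy'\le b\}$ is nonempty, every $y$ lies within distance $h\|(Gy-b)^+\|$ of it. Let $y$ be the empirical law of $(p_t,a'_t)$ on $I$. It satisfies the first two conditions of \eqref{eq:LP} with $P=C_I$. Since $a'_t$ is a best response to $g_t$, it violates the third by at most $\|u_R(\cdot,a)-u_R(\cdot,b)\|\,\xi/|I|$. The system \eqref{eq:LP} is feasible, and its matrix depends only on $D$ and $u_R$. Thus $y$ is within a constant multiple of $\xi/|I|$ of a feasible point. By Lemma~\ref{lem:static}, \eqref{eq:block} again holds for a suitable $H'$.

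Combine \eqref{eq:xi}--\eqref{eq:block}, take expectations, and sum over the at most $2T/w$ blocks. If the receiver follows every forecast, use the same argument with $J=I$ and with $\max_{t\le T}K_t$ in place of $B_T$.
\end{proof}

\subsection{Lemmas~\ref{lem:balance} and~\ref{lem:epochs}}

A \emph{menu} consists of a finite set $X\subset\Delta$, a finite set of \emph{pools} $\cP\subset\Delta(X)$ that contains every point mass, and rewards $v:\cP\to[-L,L]$. The mean of a pool $\alpha$ is $\bar\alpha=\sum_x\alpha(x)x$. Let $\rho$ be the smallest positive value of $\alpha(x)$ over all pools $\alpha$ and points $x$. For $P\in\Delta(X)$, define
\[
\Val(P)=\max\Big\{\sum_\alpha\nu_\alpha v(\alpha):\ \nu\in\Delta(\cP),\ \sum_\alpha\nu_\alpha\alpha=P\Big\}.
\]

The \emph{balancing rule} with tolerance $R>0$ assigns points $x_1,x_2,\dots$ of $X$ to pools as they arrive. Let $N_t(\alpha,x)$ be the number of times that $x$ has been assigned to $\alpha$ in the first $t$ steps, and let $N_t(\alpha)=\sum_xN_t(\alpha,x)$. For $\alpha(x)>0$, the \emph{surplus} is
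\[
z_t(\alpha,x)=\frac{N_t(\alpha,x)}{\alpha(x)}-N_t(\alpha).
\]
Put $\eta=2L/R$. The rule assigns $x_t$ to a pool $\alpha_t$ that maximizes $v(\alpha)-\eta z_{t-1}(\alpha,x_t)$ among those with $\alpha(x_t)>0$. Ties are broken in a fixed order.

\begin{lemma}\label{lem:balance}
For every sequence $(x_t)$ and every $\tau$, the following hold.
\begin{enumerate}
\item[(a)] For each pool $\alpha$, $\big\|\sum_{t\le\tau:\,\alpha_t=\alpha}(x_t-\bar\alpha)\big\|\le2(R+|X|)$.
\item[(b)] Partition $\{1,\dots,\tau\}$ into intervals $I$ of length at most $w$, and let $P_I$ be the empirical law of $x_t$ on $I$. Then
\[
\sum_{t\le\tau}v(\alpha_t)\ge\sum_I|I|\Val(P_I)-\frac{2Lw\tau}{\rho R}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Sums over $x$ run over the support of the pool concerned. By definition,
\begin{equation}\label{eq:zero}
\sum_x\alpha(x)z_t(\alpha,x)=0.
\end{equation}

(a) A point mass always has surplus zero. Comparing $\alpha_t$ with the point mass at $x_t$ shows that $z_{t-1}(\alpha_t,x_t)\le R$. Let
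\[
e_t(\alpha,x)=\alpha(x)z_t(\alpha,x)=N_t(\alpha,x)-\alpha(x)N_t(\alpha).
\]
This quantity rises only when $x$ is assigned to $\alpha$, and then by at most $1$. Hence $e_t(\alpha,x)\le\alpha(x)R+1$ at all times. By \eqref{eq:zero}, $\sum_x|e_\tau(\alpha,x)|\le2(R+|X|)$. The vector in (a) equals $\sum_xe_\tau(\alpha,x)x$, and $\|x\|\le1$.

(b) Let $\Phi_t=\sum_\alpha\sum_x\alpha(x)z_t(\alpha,x)^2$. At step $t$, the surplus $z(\alpha_t,x)$ changes by $\one_{\{x=x_t\}}/\alpha_t(x)-1$, and the other pools are unaffected. Expanding the square and using \eqref{eq:zero},
\[
\Phi_t-\Phi_{t-1}=2z_{t-1}(\alpha_t,x_t)+\frac1{\alpha_t(x_t)}-1.
\]
Since $\Phi_\tau\ge0=\Phi_0$, it follows that
\begin{equation}\label{eq:charges}
\sum_{t\le\tau}z_{t-1}(\alpha_t,x_t)\ge-\frac{\tau}{2\rho}.
\end{equation}
Define $\psi_t(x)=\max\{v(\alpha)-\eta z_{t-1}(\alpha,x):\alpha(x)>0\}$. By \eqref{eq:zero}, $\sum_x\alpha(x)\psi_t(x)\ge v(\alpha)$ for every pool. Thus $\int\psi_t\,dP\ge\Val(P)$ for every $P\in\Delta(X)$ and every $t$.

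Each surplus changes by at most $1/\rho$ per step, so $\psi_t(x)$ changes by at most $\eta/\rho$. Comparing $\psi_t$ with its value at the start of $I$ gives
\[
\sum_{t\in I}\psi_t(x_t)\ge|I|\Val(P_I)-|I|(w-1)\eta/\rho.
\]
Finally, $v(\alpha_t)=\psi_t(x_t)+\eta z_{t-1}(\alpha_t,x_t)$. Sum over $t$ and use \eqref{eq:charges}.
\end{proof}

Call $\{2^k,\dots,2^{k+1}-1\}$ \emph{epoch} $k$, for $k\ge0$. A \emph{balancing strategy} specifies for each epoch a menu, a tolerance $R_k$, a map that rounds conditionals to points of $X$, and forecasts $f(\alpha)$ with $\hat u(f(\alpha))\ge v(\alpha)$. The sender restarts the balancing rule at the beginning of each epoch. In period $t$ she rounds $p_t$ to $x_t$, computes $\alpha_t$, and announces $f(\alpha_t)$. This strategy is pure.

\begin{lemma}\label{lem:epochs}
Consider a balancing strategy. Let $T$ lie in epoch $m$, and let $0\le\ell\le m$, $n\le\infty$, $w\ge1$ and $\theta\ge0$. Suppose that in each epoch $k\in\{m-\ell,\dots,m\}$ we have $2Lw/(\rho R_k)\le\theta$, and $\Val(P_I)\ge\Per_n(C_I)-\theta$ for every interval $I$ in the epoch. Then
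\[
\frac1T\sum_{t\le T}\hat u(f_t)\ge\Pi_T^n(w)-2\theta-2L\,2^{-\ell}-2L(\ell+1)\frac wT.
\]
\end{lemma}

\begin{proof}
Cut the blocks that define $\Pi_T^n(w)$ at the beginnings of epochs $m-\ell,\dots,m$. At most $\ell+1$ blocks are cut, so $\sum_I|I|\Per_n(C_I)$ changes by at most $2L(\ell+1)w$. There are at most $2^{-\ell}T$ periods before epoch $m-\ell$, and they cause a loss of at most $2L$ each. Apply Lemma~\ref{lem:balance}(b) in each remaining epoch.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Upper bounds.} Fix $n$ and apply Lemma~\ref{lem:upper} with $w=\lceil T/2^n\rceil$. Since $B_T=o(T)$, we get $\gamma(\sigma)\le V_n$. Lemma~\ref{lem:blocks} gives (i). For a calibrated strategy, $\max_{t\le T}K_t/T$ is bounded and tends to zero almost surely. The last statement of Lemma~\ref{lem:upper} therefore gives the upper bound in (iii).

\medskip
\emph{Menus.} For each $n\ge1$, take a finite set $X_n\subset\Delta$ and a rounding map that moves each point of $\Delta$ by at most $n^{-2}$. Let $\cP_n$ be the set of vertices of a triangulation of $\Delta(X_n)$ whose simplices have $\ell^1$-diameter at most $n^{-2}$. Write $\rho_n$ for its smallest positive weight. Set $v(\alpha)=\hat u_n(\bar\alpha)$, and let $f(\alpha)$ attain the maximum that defines $\hat u_n(\bar\alpha)$. Then
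\[
\hat u(f(\alpha))\ge v(\alpha),\qquad\|f(\alpha)-\bar\alpha\|\le2L/n.
\]
A signal for a prior $P\in\Delta(X_n)$ produces a random posterior in $\Delta(X_n)$ with expectation $P$. Split each posterior among the vertices of its simplex. This preserves the expectation and moves the posterior mean by at most $n^{-2}$. Hence $\Val(P)\ge\Per_n(P)-1/n$. Since $d(P_I,C_I)\le n^{-2}$, Lemma~\ref{lem:static} shows that menu $n$ satisfies
\begin{equation}\label{eq:menu}
\Val(P_I)\ge\Per_n(C_I)-2/n.
\end{equation}

\medskip
\emph{The strategy.} Let $G_n=\max_{i\le n}i|\cP_i|/\rho_i$, and choose an integer $h(n)\ge n$ with $2^{h(n)}\ge nG_n$. By Lemma~\ref{lem:blocks}, there is $T_n\ge2^{h(n)}$ such that
\begin{equation}\label{eq:Tn}
\E\,\Pi_T^{h(n)}\big(\lceil T/2^{h(n)}\rceil\big)\ge V(\mu)-1/n\qquad\text{for all }T\ge T_n.
\end{equation}
Choose a nondecreasing sequence $n_k\to\infty$ that grows so slowly that $2^k\ge T_{n_k}$ and $|\cP_{n_k}|\le k$ for all large $k$. Let $\sigma^\star$ be the balancing strategy that uses, in epoch $k$, menu $n_k$ and the tolerance
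\[
R_k=\frac{2^k}{n_k|\cP_{n_k}|}.
\]

\medskip
\emph{Calibration.} Write
\[
\delta_{\omega_t}-f_t=(\delta_{\omega_t}-p_t)+(p_t-x_t)+(x_t-\bar\alpha_t)+(\bar\alpha_t-f(\alpha_t)).
\]
Sum over the periods assigned to one pool in an initial segment of epoch $k$, take norms, and add over the pools. Let $M_k$ be the largest contribution of the first term over all initial segments. Let $k$ be large. By \eqref{eq:doob}, $\E M_k\le2k2^{k/2}$. By Lemma~\ref{lem:balance}(a) and $|X_{n_k}|\le|\cP_{n_k}|\le k$, the other three terms contribute at most
\[
\frac{2^k}{n_k^2}+\Big(\frac{2\cdot2^k}{n_k}+2k^2\Big)+\frac{2L\,2^k}{n_k}.
\]
Markov's inequality and the Borel--Cantelli lemma give $M_k\le2^{3k/4}$ for all large $k$, almost surely. Put
\[
b_k=2^{3k/4}+(3+2L)\frac{2^k}{n_k}+2k^2,\qquad
\epsilon_T^\star=\frac1T\Big(\sqrt T+\sum_{k\le\log_2T}b_k\Big).
\]
Since $b_k=o(2^k)$, we have $\epsilon^\star_T\to0$. By the triangle inequality, $K_T$ is at most the sum of the contributions of the epochs, even when several pools share a forecast. Almost surely, $K_T-\sum_{k\le\log_2T}b_k$ is therefore bounded above, and $K_T\le T\epsilon^\star_T$ for all large $T$. So $\sigma^\star$ is calibrated, and under the margins in (ii) it fails only finitely often.

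\medskip
\emph{Payoff.} Fix $\ell$, and let $T$ lie in epoch $m$ with $m$ large. Put $n=n_m$ and $w=\lceil T/2^{h(n)}\rceil$. Since $T\ge T_n$, we have $w\le2T/2^{h(n)}$. For $m-\ell\le k\le m$,
\[
\frac{w}{\rho_{n_k}R_k}\le\frac{2TG_n}{2^{h(n)}2^k}\le\frac{2^{\ell+2}}{n}.
\]
In these epochs $n_k\le h(n)$, so \eqref{eq:menu} gives $\Val(P_I)\ge\Per_{h(n)}(C_I)-2/n_{m-\ell}$. Thus Lemma~\ref{lem:epochs} applies with index $h(n)$ and with deterministic $\theta$ and $w/T$ that vanish as $T\to\infty$. Together with \eqref{eq:Tn}, it yields
\[
\liminf_T\E\Big[\frac1T\sum_{t\le T}\hat u(f_t)\Big]\ge V(\mu)-2L\,2^{-\ell}.
\]
Let $\ell\to\infty$. By bounded convergence, $\E K_T/T\to0$ and $\phi_T\to0$. Now \eqref{eq:face} gives (ii). The same inequality without the failure term gives the lower bound in (iii). \qed

\subsection{Proof of Corollary~\ref{cor:stationary}}

For $s\in(0,1]$, the measure $Y^T([0,s]\times\cdot)$ differs from $sC_{\{1,\dots,\lfloor sT\rfloor\}}$ by $O(1/T)$ in total variation. It therefore converges in probability to $sC_\mu$. These measures, for rational $s$, depend continuously on an element of the compact space $\mathcal Y$ and determine it. Hence $Y^T\to ds\,C_\mu(dp)$ in probability, and $V(\mu)=\E\Per(C_\mu)$.

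Let $\mu$ be stationary. Extend it to all integer dates, and let $q_t$ be the law of $\omega_t$ given the infinite past. The sequence $(q_t)$ is stationary. By stationarity and martingale convergence, $\E\|p_t-q_t\|\to0$. By the ergodic theorem, $w^{-1}\sum_{t=1}^w\delta_{q_t}$ converges almost surely to a shift-invariant random measure $C_\mu$. If $\mu$ is ergodic, this measure is the law of $q_0$. Put
\[
\lambda_w=\E\,d\Big(\frac1w\sum_{t=1}^w\delta_{q_t},\,C_\mu\Big),
\]
so that $\lambda_w\to0$. By stationarity and the invariance of $C_\mu$, every interval $I$ satisfies
\begin{equation}\label{eq:erg}
\E\,d(C_I,C_\mu)\le\lambda_{|I|}+\frac1{|I|}\sum_{t\in I}\E\|p_t-q_t\|.
\end{equation}
Taking $I=\{1,\dots,T\}$ gives the required convergence. \qed

\subsection{Proof of Proposition~\ref{prop:infinite}}

We construct a process whose conditionals approach the receiver's threshold from below, more slowly than the margins vanish.

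\medskip
\emph{The process.} Let $\theta_T=\big((B_T+\sqrt T)/T\big)^{1/2}$, which tends to zero. Choose $T_1<T_2<\cdots$ such that $\theta_T\le2^{-i}$ for $T\ge T_i$. The reciprocals of the primes have an infinite sum. We can therefore choose disjoint finite sets $S_1,S_2,\dots$ of primes such that every element of $S_i$ exceeds $2^iT_{i+1}$ and
\[
s_i:=\sum_{n\in S_i}\frac1n\in[2^{-i},2^{1-i}].
\]
Let $S=\bigcup_iS_i$. Take $U_n$ uniform on $\{1,\dots,n\}$ for $n\in S$, and fair coins $\zeta_t\in\{0,1\}$ for $t\in\mathbb Z$, all independent. Call date $t$ \emph{blocked} if $t\equiv U_n\pmod n$ for some $n\in S$. Set $\omega_t=0$ at blocked dates and $\omega_t=\zeta_t$ at the others.

The rotation by $(1,1,\dots)$ on $\prod_{n\in S}\mathbb Z/n\mathbb Z$ is ergodic, by the Chinese remainder theorem. Its product with a Bernoulli shift is also ergodic. Our process is a factor of this product, so it is stationary and ergodic.

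A date is unblocked with probability $\pi=\prod_{n\in S}(1-1/n)>0$. By the ergodic theorem, state $1$ has positive frequency in the past along every residue class modulo $n$ except that of $U_n$. The infinite past thus determines every $U_n$. It follows that $q_t=0$ at blocked dates and $q_t=1/2$ at the others. Full disclosure gives $\Per(C_\mu)\ge\pi$.

\medskip
\emph{The payoff.} Fix a strategy and $T\in[T_i,T_{i+1})$. For $n\in S_i$ we have $\Prob(U_n<T)\le2^{-i}$. By Markov's inequality, the event
\[
\mathcal E=\Big\{\sum_{n\in S_i:\,U_n\ge T}\frac1n\ge\frac{s_i}2\Big\}
\]
has probability at least $1-2^{1-i}$.

Let $\mathcal G_t$ be generated by $\zeta_1,\dots,\zeta_{t-1}$, by $f_1,\dots,f_t$, and by $\min\{U_n,t\}$ for all $n\in S$. This is a filtration, and $\mathcal G_t$ determines $\omega_1,\dots,\omega_{t-1}$. Given $\mathcal G_t$, the variables $U_n$ that are at least $t$ are independent and uniform on $\{t,\dots,n\}$. Each of them equals $t$ with probability at least $1/n$. On $\mathcal E$, for all $t\le T$, we thus have
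\[
q'_t:=\Prob(\omega_t=1\mid\mathcal G_t)\le\tfrac12e^{-s_i/2}\le\tfrac12-\tfrac{s_i}8.
\]
Let $M=\max_{\tau\le T}\big|\sum_{t\le\tau}\one_{\{f_t\ge1/2\}}(\omega_t-q'_t)\big|$. The increments have variance at most $1/4$, so Doob's inequality gives $\E M\le\sqrt T$.

Let $\tau+1$ be the last passing period up to $T$, and let $N$ count the periods $t\le\tau$ with $f_t\ge1/2$. Since $c\ge0$, the total payoff is at most $N+1$. On $\mathcal E$,
\[
B_T\ge K_\tau\ge\sum_{t\le\tau}\one_{\{f_t\ge1/2\}}\big(\tfrac12-\omega_t\big)\ge\frac{Ns_i}{8}-M.
\]
Using $s_i\ge\theta_T$, we conclude that
\[
\gamma_T(\sigma)\le2^{1-i}+\frac1T+\frac{8(B_T+\sqrt T)}{s_iT}\le2^{1-i}+\frac1T+8\theta_T.
\]
The right-hand side tends to zero as $T\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:window}}

For regular margins, $B_T=T\epsilon_T\to\infty$. Part (ii) is then Lemma~\ref{lem:upper} with $n=\infty$.

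For (i), we use the same menu in every epoch. Take $X=D$, with no rounding. Let $\cP$ consist of the vertices of the polytopes
\[
\{\alpha\in\Delta(D):a\text{ is a best response to }\bar\alpha\},\qquad a\in A.
\]
This finite set contains every point mass. Put $f(\alpha)=\bar\alpha$ and $v(\alpha)=\hat u(\bar\alpha)$.

If $y$ satisfies \eqref{eq:LP}, then $y(\cdot,a)$ is a nonnegative combination of the vertices of the polytope of $a$. At each of these vertices, $v(\alpha)\ge u_S(\bar\alpha,a)$. By Lemma~\ref{lem:static}, $\Val\ge\Per$ on $\Delta(D)$.

Let $T$ lie in epoch $m$, and put $M'_T=\sum_\alpha\|\sum_{t\le T:\,\alpha_t=\alpha}(\delta_{\omega_t}-p_t)\|$. For any tolerances, Lemma~\ref{lem:balance}(a) and \eqref{eq:doob} give
\begin{equation}\label{eq:finite}
K_T\le M'_T+2|\cP|\sum_{k\le m}(R_k+|D|),\qquad\E M'_T\le2|\cP|\sqrt T.
\end{equation}

Let $\sigma^\circ$ use the tolerances $R_k=B_{2^k}/(32|\cP|)$. Since $B_t/\sqrt t$ is nondecreasing,
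\[
\sum_{k\le m}B_{2^k}\le B_T\sum_{j\ge0}2^{-j/2}\le4B_T.
\]
Thus $K_T\le M'_T+B_T/4+O(\log T)\le M'_T+B_T/2$ for large $T$. It follows that $\E K_T=o(T)$, and that
\[
\Prob(K_T>T\epsilon_T)\le\frac{4|\cP|}{\sqrt T\,\epsilon_T}\to0.
\]
In particular, $\phi_T\to0$.

Fix $\ell$. Since $\epsilon_t$ is nonincreasing, $B_{2^k}\ge2^{-\ell-1}B_T$ for $m-\ell\le k\le m$. If $w_T=o(B_T)$, Lemma~\ref{lem:epochs} therefore applies with $n=\infty$, $w=w_T$ and $\theta\to0$. By \eqref{eq:face},
\[
\liminf_T\big(\gamma_T(\sigma^\circ)-\E\,\Pi_T(w_T)\big)\ge-2L\,2^{-\ell}.
\]
Letting $\ell\to\infty$ proves (i).

Finally, let $1/2<\beta'<\beta<\beta''<1$. The margins $t^{\beta-1}$ are regular, and under them (i) and (ii) give
\[
W(\beta')\le\gamma(\sigma^\circ)\le\sup_\sigma\gamma(\sigma)\le W(\beta'').
\]
This shows that $W$ is nondecreasing. At a continuity point $\beta$, let $\beta'$ and $\beta''$ tend to $\beta$. \qed

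\subsection{Proof of Theorem~\ref{thm:sharp}}

\emph{Sufficiency.} Assume (a), and let $\mu$ be stationary with conditionals in $D$. By Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:stationary}, no strategy earns more than $\E\Per(C_\mu)$.

Let $\sigma$ use the menu from the preceding proof with the tolerances $R_k=2^{k/2}$. By \eqref{eq:finite}, $\E K_t\le H\sqrt t$ for some constant $H$. The probability of failing in period $t+1$ is thus at most $\min\{1,H/(\sqrt t\,\epsilon_t)\}$, and (a) gives $\phi_T\to0$. For any fixed $w$, apply Lemma~\ref{lem:epochs} and \eqref{eq:face}, letting first $T$ and then $\ell$ tend to infinity. We obtain
\[
\gamma(\sigma)\ge\liminf_T\E\,\Pi_T(w).
\]
The measure $C_\mu$ belongs to the compact set $\Delta(D)$, on which $\Per$ is continuous. For each $\theta>0$ there is hence a constant $H_\theta$ such that $|\Per(P)-\Per(P')|\le\theta+H_\theta\,d(P,P')$ on this set. Averaging \eqref{eq:erg} over the blocks gives
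\[
\liminf_T\E\,\Pi_T(w)\ge\E\Per(C_\mu)-\theta-H_\theta\lambda_w.
\]
Let $w\to\infty$ and then $\theta\to0$. This proves (b) and the last statement of the theorem.

\medskip
\emph{Necessity.} Suppose that $\{t:\sqrt t\,\epsilon_t\le\kappa\}$ has upper density $\lambda>0$. Consider the threshold game with independent fair coins as states. Here $\Per(C_\mu)=1$.

Fix any strategy. Let $s_t=1$ if $f_t\ge1/2$ and $s_t=-1$ otherwise. Since $s_t$ is a function of $f_t$,
\[
K_T\ge\sum_{t\le T}s_t(f_t-\omega_t)\ge\frac12\sum_{t\le T}s_t(1-2\omega_t).
\]
The last sum is a simple symmetric random walk, whatever the strategy. By the central limit theorem, there is $\pi>0$, depending only on $\kappa$, such that $\Prob(K_t>\kappa\sqrt t)\ge\pi$ for all large $t$. Hence $\limsup_T\phi_T\ge\pi\lambda$. A passing period pays at most $1$ and a failure pays at most $0$. Therefore $\gamma(\sigma)\le1-\pi\lambda$ for every $\sigma$, and (b) fails. \qed

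\subsection{Proof of Proposition~\ref{prop:cost}}

The measure $C_\mu$ puts equal mass on $0$ and $1$. No disclosure yields $\hat u(1/2)=1=\max\hat u$, so $\Per(C_\mu)=1$. Under the stated margins, $B_t=t\epsilon_t$.

The sender announces $1$ in the first period, which creates an error of at most $\sqrt2$. From then on she knows every state in advance. She forecasts truthfully until she reaches a period $t\ge2$ with $\omega_t=1$ and $B_{t-1}\ge\sqrt2$. She then treats the periods in pairs $(t,t+1)$, with states $(1,0)$. At the start of each pair she maintains two properties: $K_{t-1}\le B_{t-1}$, and the forecast $1/2$ carries no accumulated error.

If $K_{t-1}+1/\sqrt2>B_t$, she announces $1/2$ twice. She passes in period $t$ and receives $3$. Then $K_t=K_{t-1}+1/\sqrt2$, so she fails in period $t+1$ and receives $-c$. The two errors cancel, and $K_{t+1}=K_{t-1}$.

Otherwise, she announces $1$ and then $1/4$. The forecast $1/4$ is used only in state $0$, so $K_{t+1}=K_{t-1}+\sqrt2/4\le B_{t+1}$.

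Both properties are preserved in either case. Each pair of the second kind raises the error permanently by $\sqrt2/4$, so there are $O(B_T)=o(T)$ such pairs up to period $T$. The average payoff therefore converges to $(3-c)/2$, which exceeds $1$ exactly when $c<1$. \qed

\end{document}
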